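\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[Diffusion with hysteresis]{Logarithmic continuity for diffusion with piecewise monotone hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\partial_t(u+w)=\operatorname{div}(A(x)\nabla u)$, where $A$ is symmetric, elliptic and measurable, and $w$ depends on the past of $u$ through a hysteresis law. We assume only that $w$ is bounded and never moves against $u$. The law may be discontinuous and need not dissipate energy. In every dimension, we prove that solutions of the implicit time discretization have a logarithmic modulus of continuity which is independent of the time step and of the law. As a consequence, the Dirichlet problem has a continuous weak solution, and this solution attains its data at every Wiener regular point.
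\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the parabolic equation with hysteresis
\begin{equation}\label{eq.main}
\partial_t(u+w)+\cL u=0,\qquad w=\cF[u],\qquad\text{in }\Omega\times(0,T],
\end{equation}
on a bounded open set $\Omega\subset\R^n$ with $n\ge2$. Here $\cL u=-\operatorname{div}(A(x)\nabla u)$, and $A$ is a measurable symmetric matrix on $\R^n$ such that
\[
\Lambda^{-1}|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2\qquad\text{for all }\xi\in\R^n .
\]
The value $w(x,t)$ depends on the history of $u(x,\cdot)$ up to time $t$. We suppose that $w$ is bounded and that the law is \emph{piecewise monotone}: $w$ does not decrease while $u$ increases, and does not increase while $u$ decreases. Our goal is to show that these two properties suffice for the existence of a continuous solution with an explicit modulus of continuity.

\subsection{History and Motivation}
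Equation \eqref{eq.main} models heat conduction with undercooling, eddy currents in ferromagnets and filtration with capillary hysteresis \cite{Vis94,BS96}. Visintin constructed weak solutions by implicit time discretization, both for continuous piecewise monotone operators and for discontinuous relays; see \cite[Chapter IX]{Vis94}. Hilpert \cite{Hil89} proved uniqueness for a class of operators of play type.

More regular solutions are known under further structure. Eleuteri and Krej\v c\'\i{} \cite{EK07} treat Preisach operators and the Laplacian in two and three dimensions. Gavioli and Krej\v c\'\i{} \cite{GK23} obtain strong solutions of a degenerate version of \eqref{eq.main} for convexifiable Preisach operators. The problem with a relay in the source term is of a different nature \cite{AU15}. To our knowledge, it has remained open whether \eqref{eq.main} has continuous solutions for general piecewise monotone laws in several space dimensions.

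The question is already delicate without memory. If $w$ is the Heaviside graph of $u$, then \eqref{eq.main} is the two-phase Stefan problem. The continuity of the temperature in that problem was proved in \cite{CE83,DiB82,Sac83,Zie82}. A modulus of the form
\begin{equation}\label{eq.log}
\omega(r)=|\ln r|^{-\sigma}
\end{equation}
was obtained in \cite{BKU14}, and boundary estimates in \cite{BKLU18,Lia22}. For an arbitrary monotone graph, DiBenedetto and Vespri \cite{DV95} proved continuity when $n=2$ or $\cL=-\Delta$. For graphs with separated jumps and quasilinear operators, Gianazza and Liao \cite{GL22} found a modulus with six iterated logarithms. They also record the case of an arbitrary graph as open.

These results rest on energy estimates for the truncations $(u-k)_\pm$. Such estimates require $(u-k)_+\partial_tw$ to dominate the time derivative of a bounded potential. This is impossible for laws with clockwise loops, such as the stop operator, because each cycle contributes a negative amount to $\int(u-k)_+\,dw$.

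One may also write \eqref{eq.main} formally as $a(x,t)\partial_tu+\cL u=0$ with $1\le a\le\infty$. If $\cL=-\Delta$ and $a$ is bounded, the Krylov--Safonov theorem \cite{KS80} applies. In our setting $a$ is unbounded and $A$ is rough. Even for bounded $a$, H\"older estimates fail when both coefficients are general functions of $(x,t)$ \cite{CS17}.

We obtain a modulus of the type \eqref{eq.log} for all bounded piecewise monotone laws at once.

\subsection{Interior Oscillation Estimate}
We work with the implicit scheme by which solutions of \eqref{eq.main} are constructed. Fix a time step $h>0$. For an interval $I$ we put $I_h=I\cap h\mathbb Z$, and we call the elements of $h\mathbb Z$ grid times. We write
\[
\delta v(t)=v(t)-v(t-h),\qquad\partial_hv=\delta v/h,\qquad Q_R(z_0)=B_R(x_0)\times[t_0-R^2,t_0]_h,
\]
where $z_0=(x_0,t_0)$ and $t_0$ is a grid time.

\begin{definition}\label{def.discrete}
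Let $D\subset\R^n$ be bounded and open, and let $I$ be a compact interval. A pair $(u,w)$ is a \emph{discrete solution} in $D\times I_h$ if
\[
u(t)\in H^1(D)\cap C(D)\cap L^\infty(D)\quad\text{and}\quad w(t)\in L^\infty(D)\qquad\text{for all }t\in I_h,
\]
and if, at every $t\in I_h$ except the first,
\begin{equation}\label{eq.scheme}
\partial_h(u+w)+\cL u=0\ \text{ weakly in }D,\qquad\delta u\,\delta w\ge0\ \text{ a.e. in }D .
\end{equation}
\end{definition}

No hysteresis operator appears in this definition. The sign condition is the only link between $u$ and $w$.

\begin{theorem}\label{thm.int}
Let $(u,w)$ be a discrete solution in $Q_R(z_0)$, and set
\[
\omega_0=\osc_{Q_R(z_0)}u+\esssup_{x\in B_R(x_0)}\ \osc_{[t_0-R^2,t_0]_h}w(x,\cdot).
\]
There is a constant $c=c(n,\Lambda)$ such that, whenever $r^2+h\le R^2$,
\begin{equation}\label{eq.int}
\osc_{Q_r(z_0)}u\le c\,\omega_0\Big(1+\ln\frac{R}{\sqrt{r^2+h}}\Big)^{-\frac1{3n+5}} .
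\end{equation}
\end{theorem}

The dependence on $w$ cannot be removed. Indeed, any time independent $u$ with bounded $\cL u$ satisfies \eqref{eq.scheme} with $w=-t\cL u$.

\subsection{Oscillation Estimate near the Boundary}
Let $g$ be a Lipschitz function with compact support in $\R^{n+1}$, and let $\omega_g$ be a concave nondecreasing function with $\omega_g(0)=0$ and
\begin{equation}\label{eq.modg}
|g(x,t)-g(x',t')|\le\omega_g\big(|x-x'|+|t-t'|^{1/2}\big).
\end{equation}
The Lipschitz constant of $g$ will not enter the estimates. We consider discrete solutions in $\Omega\times[0,T]_h$ such that
\begin{equation}\label{eq.data}
u(0)=g(\cdot,0),\qquad u(t)-g(\cdot,t)\in H^1_0(\Omega)\quad\text{for all }t\in[0,T]_h .
\end{equation}
Let $H_t\in g(\cdot,t)+H^1_0(\Omega)$ solve $\cL H_t=0$. Let $\Psi_\Omega\in H^1_0(\Omega)$ solve $\cL\Psi_\Omega=1$. The behavior of $u$ at the lateral boundary reduces to that of these two functions.

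\begin{theorem}\label{thm.lat}
Let $(u,w)$ be a discrete solution satisfying \eqref{eq.data}, and suppose that the oscillation of $(u+w)(x,\cdot)$ is at most $K$ for a.e.\ $x\in\Omega$. Then for all grid times $0<\tau\le t\le T$,
\begin{equation}\label{eq.lat}
|u(x,t)-H_t(x)|\le2\omega_g(\sqrt\tau)+\frac{2K}{\tau}\Psi_\Omega(x)\qquad\text{in }\Omega .
\end{equation}
\end{theorem}

At the initial time no bound on $w$ is needed.

\begin{theorem}\label{thm.ini}
Let $(u,w)$ be a discrete solution satisfying \eqref{eq.data}. Then, with $c=c(n,\Lambda)$,
\begin{equation}\label{eq.ini}
|u(x,t)-g(x,0)|\le c\,\omega_g(\sqrt t)\qquad\text{in }\Omega\times[0,T]_h .
\end{equation}
\end{theorem}

\subsection{Existence of a continuous solution}
Let now $g\in C(\overline\Omega\times[0,T])$. We treat two classes of laws.

\smallskip
\noindent\textbf{(A) Continuous laws.} For $x\in\Omega$, let $\cF_x:C[0,T]\to C[0,T]$ be continuous in the uniform norm, and let $x\mapsto\cF_x[v](t)$ be measurable for all $v$ and $t$. We require:
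\begin{itemize}
\item $\cF_x[v](t)$ depends only on the restriction of $v$ to $[0,t]$;
\item $(\cF_x[v](t)-\cF_x[v](s))(v(t)-v(s))\ge0$ whenever $v$ is affine on $[s,t]$;
\item $\cF_x$ is bounded on bounded sets, uniformly in $x$.
\end{itemize}
The law is $w(x,\cdot)=\cF_x[u(x,\cdot)]$, and its initial value is $w^0(x)=\cF_x[g(x,\cdot)](0)$. This class contains plays, stops, Prandtl--Ishlinskii operators of both types and continuous Preisach operators, with finite nonnegative weights. Rate independence is not assumed.

\smallskip
\noindent\textbf{(B) Discontinuous Preisach laws.} Let $\mu$ be a finite nonnegative Borel measure on the half plane $P=\{\rho\in\R^2:\rho_1\le\rho_2\}$. Atoms are allowed. Let $w^0_\rho(x)\in[0,1]$ be measurable in $(x,\rho)$, equal to $1$ where $g(x,0)>\rho_2$, and equal to $0$ where $g(x,0)<\rho_1$. For $t<0$ put $u=g(\cdot,0)$ and $w_\rho=w_\rho^0$.

The law is $w=\int_Pw_\rho\,d\mu$, with initial value $w^0=\int_Pw^0_\rho\,d\mu$, where $0\le w_\rho\le1$ and
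\begin{equation}\label{eq.relay}
\begin{aligned}
w_\rho&=1\ \text{ in }\{u>\rho_2\},&\qquad\partial_tw_\rho&\ge0\ \text{ in }\{u>\rho_1\},\\
w_\rho&=0\ \text{ in }\{u<\rho_1\},&\qquad\partial_tw_\rho&\le0\ \text{ in }\{u<\rho_2\}.
\end{aligned}
\end{equation}
For continuous $u$, these four sets are open in $\Omega\times(-1,T)\times P$. The relations are understood with respect to $dx\,dt\,d\mu$, and the derivatives are taken in the sense of distributions. Measures on the diagonal $\{\rho_1=\rho_2\}$ give the Stefan problem with an arbitrary bounded monotone graph.

\begin{definition}
A \emph{continuous weak solution} of \eqref{eq.main} is a pair of bounded functions $(u,w)$, related by the law, such that $u\in C(\Omega\times[0,T])$, $u(\cdot,0)=g(\cdot,0)$, and for a.e.\ $t$ the function $U(t)=\int_0^tu\,ds$ belongs to $H^1_{\rm loc}(\Omega)$ and satisfies
\begin{equation}\label{eq.weak}
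u(t)+w(t)+\cL U(t)=g(\cdot,0)+w^0\qquad\text{weakly in }\Omega .
\end{equation}
\end{definition}

Differentiating \eqref{eq.weak} in time gives \eqref{eq.main}. A point of $\partial\Omega$ is called \emph{regular} if it satisfies Wiener's criterion for the Laplacian.

\begin{theorem}\label{thm.exist}
Let $\Omega$ be bounded and open, let $g\in C(\overline\Omega\times[0,T])$, and let the law be of class \textup{(A)} or \textup{(B)}. Then \eqref{eq.main} has a continuous weak solution with the following properties.
\begin{enumerate}
\item The function $u$ is a locally uniform limit of discrete solutions, and $\partial_tu,\nabla u\in L^2_{\rm loc}(\Omega\times(0,T])$.
\item If $B_R(x_0)\times[t_0-R^2,t_0]\subset\Omega\times[0,T]$ and $0<r\le R$, then
\[
\osc_{B_r(x_0)\times[t_0-r^2,t_0]}u\le c(n,\Lambda)\,\big(\sup|g|+L\big)\big(1+\ln(R/r)\big)^{-\frac1{3n+5}} .
\]
Here $L$ is a bound for $|\cF_x[v]|$ over all $|v|\le\sup|g|$ in case \textup{(A)}, and $L=\mu(P)$ in case \textup{(B)}.
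\item We have $u(x,t)\to g(x_0,t_0)$ as $(x,t)\to(x_0,t_0)$ if $t_0=0$, or if $x_0\in\partial\Omega$ is regular.
\end{enumerate}
In particular, $u\in C(\overline\Omega\times[0,T])$ if all points of $\partial\Omega$ are regular.
\end{theorem}

\begin{remark}
The estimates hold for every discrete solution, and hence for every limit of the scheme. We make no assertion about weak solutions which are not such limits. The proof uses that $\cL$ is linear, symmetric and independent of time. We do not claim that the exponent in \eqref{eq.int} is optimal. The asymptotics of melting ice balls \cite{HV97} indicate that no better type of modulus than \eqref{eq.log} should be expected for $n\ge3$.
\end{remark}

\subsection{Technical Tools}
Piecewise monotonicity gives a linear equation $\partial_hu+b\cL u=0$ with $0\le b\le1$. This equation has a comparison principle, but it does not regularize where $b$ vanishes. The bound on $w$ enters through time averages of $u$, on which $\cL$ is small. Integration in time is a classical device for the Stefan problem \cite{Duv73}. We show that an auxiliary function $Z$, which interpolates between $0$ and the difference of $u$ and its average, solves the same linear equation with a small source. This function is similar to the scaling derivative of B\'enilan and Crandall \cite{BC81}. The lateral boundary estimate follows directly from it.

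For the interior estimate, we add up the $N$ largest disjoint increments of $Z(x,\cdot)$. The result is an elliptic subsolution in $x$, up to a controlled error (Lemma \ref{lem.sub}). This is a variant of Kato's inequality. We apply De Giorgi's reduction argument to this variation instead of applying it to $u$. At each scale there are two possibilities:
\begin{itemize}
\item $u$ oscillates in time on half of a small ball, and then the supremum of the remaining variation drops by a fixed amount;
\item $u$ is almost stationary on half of that ball, and then a barrier argument reduces the oscillation of $u$.
\end{itemize}
A local form of the standard estimate for $\partial_tu$ from \cite{Vis94} limits the number of scales of the first kind.

\subsection{Organization of the paper}
Section \ref{sec.pre} collects elliptic estimates, the comparison principle and the properties of $Z$. Theorems \ref{thm.int}, \ref{thm.lat} and \ref{thm.ini} are proved in Sections \ref{sec.int}, \ref{sec.lat} and \ref{sec.ini}, respectively. The passage to the limit is carried out in Section \ref{sec.ex}.

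\section{Preliminaries}\label{sec.pre}
Constants $c\ge1$ depend only on $n$ and $\Lambda$ and may change from line to line. We write $(v)_B$ for the mean of $v$ over a ball $B$. For grid times $s<s'$ we put $\int_s^{s'}v\,dt=h\sum_{t\in(s,s']_h}v(t)$.

We use the following results of De Giorgi and Moser; see \cite[Chapter 8]{GT01}. Let $0\le v\in H^1(B_{2R})$, and let $F\ge0$ be a constant. Then
\begin{align}
(v)_{B_R}&\le c\big(\inf_{B_R}v+R^2F\big)&&\text{if }\cL v\ge-F,\label{eq.WH}\\
\sup_{B_R}v&\le c\big((v^2)_{B_{2R}}^{1/2}+R^2F\big)&&\text{if }\cL v\le F,\label{eq.LB}\\
\sup_{B_R}v&\le c\big(\inf_{B_R}v+R^2F\big)&&\text{if }|\cL v|\le F.\label{eq.H}
\end{align}
Moreover, $0\le\Psi_{B_R}\le cR^2$, and every $H^1$ function $v$ with bounded $\cL v$ is continuous.

\begin{lemma}\label{lem.psi}
Let $E\subset B_R$ be measurable, and let $\psi_E\in H^1_0(B_{2R})$ solve $\cL\psi_E=R^{-2}\mathbf 1_E$. There is $c_0=c_0(n,\Lambda)$ such that $0\le\psi_E\le c_0$ in $B_{2R}$ and $\psi_E\ge|E|/(c_0|B_R|)$ in $B_R$.
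\end{lemma}
\begin{proof}
We may take $R=1$. Comparison gives $0\le\psi_E\le\Psi_{B_2}$. Let $\psi=\psi_{B_1}$, and test its equation with a cutoff function equal to $1$ on $B_1$. This yields
\[
|B_1|^2\le c\int A\nabla\psi\cdot\nabla\psi=c\int_{B_1}\psi ,
\]
so $\psi\ge1/c$ in $B_1$ by \eqref{eq.WH}. Since $A$ is symmetric, $\int_{B_1}\psi_E=\int_E\psi\ge|E|/c$. Another application of \eqref{eq.WH} finishes the proof.
\end{proof}

Let $(u,w)$ be a discrete solution, and put $e=u+w$. Define $b=\delta u/\delta e$ where $\delta e\ne0$, and $b=0$ elsewhere. By the sign condition, $\delta e=0$ implies $\delta u=0$, and
\begin{equation}\label{eq.b}
\partial_hu+b\,\cL u=0,\qquad0\le b\le1 .
\end{equation}
Note that $\cL u=-\partial_he$ is a bounded function at each time. The class of discrete solutions is invariant under translations, under parabolic scaling (which also rescales $h$), and under $(u,w)\mapsto(\lambda u+\lambda',\lambda w)$ for real $\lambda$ and $\lambda'$.

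\begin{lemma}\label{lem.comp}
Let $s<s'$ be grid times, and suppose that $y(s)\le0$ in $D$. For $t\in(s,s']_h$ assume that $y(t)\in H^1(D)$, $\cL y(t)\in L^2(D)$, $y(t)_+\in H^1_0(D)$, and
\[
\partial_hy+b\cL y\le0\qquad\text{a.e.\ on }\{y(t)>0\}.
\]
Then $y\le0$ in $D\times[s,s']_h$.
\end{lemma}
\begin{proof}
Suppose that $y(t-h)\le0$. On $\{y(t)>0\}$ we have $\partial_hy>0$, and therefore $\cL y<0$. Hence $\int A\nabla y_+\cdot\nabla y_+=\int y_+\cL y\le0$ at time $t$, so that $y(t)\le0$. The claim follows by induction.
\end{proof}

From now on, $K$ denotes a number such that
\begin{equation}\label{eq.K}
|e(x,t)-e(x,t')|\le K
\end{equation}
for a.e.\ $x$ and all grid times $t,t'$ in the cylinder under consideration. For an interval $J=(s,s']$ with grid endpoints and for $t\ge s$, we define
\begin{equation}\label{eq.Z}
\bar u_J=\frac h{|J|}\sum_{\sigma\in J_h}u(\sigma),\qquad Z(t)=Z_J(t)=\frac h{|J|}\sum_{\sigma\in J_h}\big[u(\max\{t,\sigma\})-u(\sigma)\big].
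\end{equation}

\begin{lemma}\label{lem.Z}
We have $Z(s)=0$, and $Z(t)=u(t)-\bar u_J$ for $t\ge s'$. Moreover, $|\cL\bar u_J|\le K/|J|$, and for $t>s$,
\begin{equation}\label{eq.Zeq}
\partial_hZ+b\,\cL Z=b\,G\qquad\text{with }|G|\le K/|J| .
\end{equation}
\end{lemma}
\begin{proof}
The first two assertions are immediate. Summing \eqref{eq.scheme} over $J_h$ gives $\cL\bar u_J=-(e(s')-e(s))/|J|$.

Let $t>s$ and $t_*=\min\{t-h,s'\}$. Only the terms with $\sigma\le t_*$ contribute to $Z(t)$. With $\kappa=(t_*-s)/|J|$, we obtain
\[
\partial_hZ(t)=\kappa\,\partial_hu(t),\qquad\cL Z(t)=\kappa\,\cL u(t)+\frac{e(t_*)-e(s)}{|J|}.
\]
Now \eqref{eq.Zeq} follows from \eqref{eq.b} and \eqref{eq.K}.
\end{proof}

\section{Interior Estimates}\label{sec.int}
In this section $(u,w)$ is a discrete solution in the cylinder named in each statement. We assume that $0\le u\le1$ there, and that \eqref{eq.K} holds with an integer $K\ge1$. The symbols $s,s',t_0$ denote grid times. We begin with an energy estimate.

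\begin{lemma}\label{lem.energy}
Let $R^2\in h\mathbb N$ and $s'-s\ge R^2$. If $(u,w)$ is a discrete solution in $B_{2R}\times[s-2R^2,s']_h$, then
\[
\int_s^{s'}\big(R^4|\partial_hu|^2+R^2|\nabla u|^2\big)_{B_R}\,dt\le cK^2(s'-s).
\]
\end{lemma}
\begin{proof}
By scaling we may take $R=1$, so that $h\le1$. Let $\ell=s'-s\ge1$. Choose $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_1$ and $|\nabla\zeta|\le2$. Put
\[
\eta(x,t)=\zeta(x)\min\{1,(t-s+1)_+\},\qquad\tilde\eta(x,t)=\eta(x,t+h)\ge\eta(x,t).
\]
Both functions vanish at $t=s-2$. With integrals over $B_2\times(s-2,s']$, define
\[
X=\iint\eta^4|\partial_hu|^2,\qquad Y=\iint\tilde\eta^2|\nabla u|^2 .
\]

We first test \eqref{eq.scheme} with $\eta^4\partial_hu$. The sign condition gives $\partial_he\,\partial_hu\ge|\partial_hu|^2$. For $q=A\nabla u\cdot\nabla u$, the symmetry of $A$ gives $A\nabla u\cdot\nabla\partial_hu\ge\frac12\partial_hq$. By Young's inequality,
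\[
X\le-\frac12\iint\eta^4\partial_hq+\frac12X+cY .
\]
We sum by parts in the first term on the right. The contribution at time $s'$ is nonpositive, and $\tilde\eta^4-\eta^4\le4h\tilde\eta^2$. Thus $X\le cY$.

Next we test with $\tilde\eta^2u$. After subtracting $e(\cdot,s')$ from $e$, we may assume that $e(s')=0$ and $|e|\le K$. Since $\delta(\tilde\eta^2u)=\eta^2\delta u+u\,\delta(\tilde\eta^2)$, summation by parts yields
\[
-\iint\partial_he\,\tilde\eta^2u=\iint e(t-h)\,\partial_h(\tilde\eta^2u)\le K\iint\eta^2|\partial_hu|+cK .
\]
Consequently $Y\le c\ell+cK+cK(\ell X)^{1/2}$. Together with $X\le cY$, this gives $X+Y\le cK^2\ell$.
\end{proof}

The next lemma spreads positivity from a set on which it persists for a long time.

\begin{lemma}\label{lem.expand}
There is $c_1=c_1(n,\Lambda)$ with the following property. Let $R^2\in h\mathbb N$, and let $(u,w)$ be a discrete solution in $B_{4R}\times[s,s']_h$. Suppose that $E\subset B_R$ satisfies $|E|\ge\alpha|B_R|$ with $\alpha\in(0,1]$, and that
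\[
u\ge\tfrac14\ \text{ on }E\times[s,s']_h,\qquad s'-s\ge c_1KR^2\ln(2/\alpha).
\]
Then $u(\cdot,s')\ge\alpha/c_1$ in $B_R$.
\end{lemma}
\begin{proof}
Let $J=(\sigma,\sigma']\subset(s,s']$ have grid endpoints and length $mKR^2$, where $m=m(n,\Lambda)$ is a large integer. Then $\bar u_J\ge\frac14$ on $E$, and $|\cL\bar u_J|\le1/(mR^2)$ by Lemma \ref{lem.Z}. By \eqref{eq.H}, there is $\gamma=\gamma(n,\Lambda)\in(0,\frac1{16}]$ such that, for $m$ large enough,
\begin{equation}\label{eq.avg}
\bar u_J\ge4\gamma\quad\text{and}\quad\frac K{|J|}\Psi\le\gamma\qquad\text{in }B_{2R},\qquad\text{where }\Psi=\Psi_{B_{2R}} .
\end{equation}
Let $\psi=\gamma\psi_E/c_0$, so that $0\le\psi\le\gamma$. Put $d(t)=\sup_{B_{2R}}(\psi-u(t))_+$. We claim that
\begin{equation}\label{eq.contract}
d(\sigma')\le(1-2\gamma)\,d(\sigma).
\end{equation}

On $B_{2R}\times[\sigma,\sigma']_h$ consider the function
\[
y=\psi-u-d(\sigma)\Big(1+Z_J+\frac K{|J|}\Psi\Big).
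\]
We have $y(\sigma)\le0$, because $Z_J(\sigma)=0$. Since $|Z_J|\le1$, we also have $y\le\psi-u\le\psi$, and hence $y(t)_+\in H^1_0(B_{2R})$. At points where $y>0$ we have $u<\psi\le\gamma$. Such points lie outside $E$, so $\cL\psi=0$ at almost all of them. By \eqref{eq.b} and \eqref{eq.Zeq},
\[
\partial_hy+b\cL y=-d(\sigma)\,b\Big(G+\frac K{|J|}\Big)\le0\qquad\text{a.e.\ on }\{y>0\}.
\]
Lemma \ref{lem.comp} gives $y\le0$. At time $\sigma'$ this reads
\[
\psi-u\le d(\sigma)\Big(1+u-\bar u_J+\frac K{|J|}\Psi\Big).
\]
Wherever the left side is positive, we have $u\le\gamma$. Thus \eqref{eq.avg} implies \eqref{eq.contract}.

We apply \eqref{eq.contract} on $N$ consecutive intervals ending at $s'$, and obtain $d(s')\le(1-2\gamma)^N$. For a suitable $N\le c\ln(2/\alpha)$, the right side is at most $\gamma\alpha/(2c_0^2)$. These intervals fit into $(s,s']$ if $c_1$ is large. Since $\psi\ge\gamma\alpha/c_0^2$ in $B_R$ by Lemma \ref{lem.psi}, the assertion follows.
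\end{proof}

Positivity on a ball survives for a short time.

\begin{lemma}\label{lem.persist}
Let $(u,w)$ be a discrete solution in $B_R\times[s,s']_h$ with $s'-s\le R^2$. If $u(\cdot,s)\ge k>0$ in $B_R$, then $u\ge k/c$ in $B_{R/2}\times[s,s']_h$.
\end{lemma}
\begin{proof}
Let $\psi\in H^1_0(B_R)$ be the function of Lemma \ref{lem.psi} for the radius $R/2$ and $E=B_{R/2}$. Then $\cL\psi\le\lambda\psi$ with $\lambda=4c_0R^{-2}$. The function
\[
\phi(t)=kc_0^{-1}(1+\lambda h)^{-(t-s)/h}\psi
\]
satisfies $\partial_h\phi=-\lambda\phi$. Hence $\partial_h\phi+b\cL\phi\le(b-1)\lambda\phi\le0$. Lemma \ref{lem.comp}, applied to $\phi-u$, gives $u\ge\phi\ge kc_0^{-1}\exp(-4c_0)\psi$. Finally, $\psi\ge1/c_0$ in $B_{R/2}$.
\end{proof}

We now turn to the variation in time. For $N\ge0$ and a function $f$ on $[s,t_0]_h$, let
\[
V_N(f;s)=\max\Big\{\sum_{i=1}^N|f(\sigma_i')-f(\sigma_i)|\ :\ s\le\sigma_1\le\sigma_1'\le\sigma_2\le\dots\le\sigma_N'\le t_0\Big\},
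\]
where all the times are grid times and $V_0=0$. This is a seminorm in $f$. For $s\le s'\le t_0$ it satisfies
\begin{equation}\label{eq.V}
V_N(f;s)\le\int_s^{t_0}|\partial_hf|\,dt,\qquad\osc_{[s,s']_h}f+V_N(f;s')\le V_{N+1}(f;s).
\end{equation}
We regard $V_N(u;s)$ as a function of $x$. The following lemma is the main step of the proof.

\begin{lemma}\label{lem.sub}
Let $(u,w)$ be a discrete solution in $D\times[s,t_0]_h$, and let $s<s'\le t_0$. For every $N$ there is $W\in H^1(D)\cap C(D)$ such that
\[
V_N(u;s')\le W\le V_N(u;s),\qquad\cL W\le\frac{2NK}{s'-s}\qquad\text{in }D .
\]
\end{lemma}
\begin{proof}
Let $J=(s,s']$, $Z=Z_J$ and $W=V_N(Z;s)$. The lower bound holds because $Z$ and $u$ have the same increments on $[s',t_0]_h$. For the upper bound, note that each bracket in \eqref{eq.Z} has seminorm at most $V_N(u;s)$, and that $Z$ is the average of these brackets.

It remains to prove the differential inequality. Call a \emph{configuration} $\pi$ a choice of times $\sigma_i,\sigma_i'$ as in the definition of $V_N$, together with signs $\epsilon_i=\pm1$. There are finitely many configurations. We write
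\[
\Sigma_\pi=\sum_{i=1}^N\epsilon_i\big(Z(\sigma_i')-Z(\sigma_i)\big)=\sum_{t\in[s,t_0]_h}a_\pi(t)Z(t),
\]
where $a_\pi(t)$ is the total coefficient of $Z(t)$. Then $\sum_t|a_\pi(t)|\le2N$ and $W=\max_\pi\Sigma_\pi$. For $\varepsilon>0$, define
\[
W_\varepsilon=\max_\pi\Big(\Sigma_\pi-\varepsilon\sum_{i=1}^N(\sigma_i+\sigma_i')\Big).
\]

Fix $x\in D$ and a configuration $\pi$ which attains this maximum at $x$. Let $t>s$ be such that $a_\pi(t)\ne0$. Replace each of the times $\sigma_i,\sigma_i'$ that equals $t$ by $t-h$. This preserves their order and so produces another configuration. It changes $\Sigma_\pi$ by $-a_\pi(t)\delta Z(t)$, and it lowers the penalty by at least $\varepsilon h$. By maximality,
\begin{equation}\label{eq.strict}
a_\pi(t)\,\delta Z(x,t)\ge\varepsilon h>0 .
\end{equation}

All the functions involved are continuous in space. Therefore $x$ has a neighborhood $\mathcal O$ with two properties. First, only configurations that are maximal at $x$ can be maximal at a point of $\mathcal O$. Second, for each of these configurations, $a_\pi(t)\delta Z(\cdot,t)>0$ in $\mathcal O$ whenever $t>s$ and $a_\pi(t)\ne0$.

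By \eqref{eq.Zeq} we have $\partial_hZ=b(G-\cL Z)$ with $b\ge0$. For the same $\pi$ and $t$, it follows that
\[
a_\pi(t)\cL Z(t)\le a_\pi(t)G(t)\le|a_\pi(t)|\,K/|J|\qquad\text{a.e.\ in }\mathcal O .
\]
The time $t=s$ does not contribute, since $Z(s)=0$. Hence $\cL\Sigma_\pi\le2NK/|J|$ in $\mathcal O$.

A finite maximum of subsolutions is a subsolution, and being a subsolution is a local property. Thus $\cL W_\varepsilon\le2NK/|J|$ in $D$. As $\varepsilon\to0$, the functions $W_\varepsilon$ converge uniformly to $W$. They are bounded in $H^1(D)$, because $|\nabla W_\varepsilon|\le\sum_\pi|\nabla\Sigma_\pi|$. The inequality therefore passes to the limit.
\end{proof}

\subsection{Reduction of the oscillation}
We take $z_0=(0,0)$ and omit it from the notation. In particular, $t_0=0$ in the definition of $V_N$.

\begin{proposition}\label{prop.red}
There are $K_0$ and $c_2$, depending only on $n$ and $\Lambda$, such that the following holds. Let $K\ge K_0$, $\Theta=K^{3K^4+2}$ and $\rho^2\in h\mathbb N$. If $(u,w)$ is a discrete solution in $Q_{\Theta\rho}$ with $0\le u\le1$ and \eqref{eq.K}, then
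\[
\osc_{Q_\rho}u\le1-\frac{K^{-3n}}{c_2}.
\]
\end{proposition}
\begin{proof}
We enlarge $K_0\ge2$ finitely many times during the proof. Put
\[
M=K^4,\qquad R_k=K^{3(M-k)}\rho\quad\text{for }0\le k\le M+1 .
\]
Then $R_k^2\in h\mathbb N$ for $k\le M$. Since $\Theta\rho=K^2R_0$, every cylinder used below is contained in $Q_{\Theta\rho}$. For $0\le k\le M$, define
\[
I_k=[-K^2R_k^2,-R_k^2]_h,\qquad S_k=\sup_{B_{2R_{k+1}}}V_{M-k}(u;-K^2R_k^2)\ge0 .
\]

\textbf{The initial bound.} We claim that
\begin{equation}\label{eq.S0}
S_0\le cK^3 .
\end{equation}
Apply Lemma \ref{lem.sub} with $N=M$, $s=-2K^2R_0^2$ and $s'=-K^2R_0^2$. The resulting function satisfies $\cL W\le2K^3R_0^{-2}$. By \eqref{eq.V}, the Cauchy--Schwarz inequality and Lemma \ref{lem.energy},
\[
(W^2)_{B_{R_0}}\le|s|\int_s^0\big(|\partial_hu|^2\big)_{B_{R_0}}\,dt\le cK^2\frac{s^2}{R_0^4}\le cK^6 .
\]
Thus $W\le cK^3$ in $B_{R_0/2}\supset B_{2R_1}$ by \eqref{eq.LB}. Since $V_M(u;s')\le W$, this proves \eqref{eq.S0}.

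For $0\le k<M$, we consider the set
\[
E_k=\Big\{x\in B_{R_{k+1}}:\ \osc_{I_k}u(x,\cdot)\le\tfrac14\Big\}.
\]

\textbf{First alternative.} Suppose that $|E_k|<\frac12|B_{R_{k+1}}|$. We claim that
\begin{equation}\label{eq.drop}
S_{k+1}\le S_k-\gamma_0\qquad\text{with }\gamma_0=\gamma_0(n,\Lambda)>0 .
\end{equation}
Apply Lemma \ref{lem.sub} with $N=M-k-1$, $s=-R_k^2$ and $s'=-K^2R_{k+1}^2$. Since $s'-s\ge R_k^2/2$, we obtain
\[
\cL W\le\frac{4MK}{R_k^2}=\frac4{KR_{k+1}^2}.
\]
By \eqref{eq.V},
\[
W\le V_{M-k-1}(u;-R_k^2)\le S_k-\osc_{I_k}u(x,\cdot)\qquad\text{in }B_{2R_{k+1}} .
\]
So $S_k-W$ is nonnegative in $B_{2R_{k+1}}$, and it exceeds $\frac14$ on at least half of $B_{R_{k+1}}$. The weak Harnack inequality \eqref{eq.WH} gives
\[
\frac18\le c\Big(\inf_{B_{R_{k+1}}}(S_k-W)+\frac4K\Big).
\]
For large $K_0$, it follows that $W\le S_k-\gamma_0$ in $B_{R_{k+1}}\supset B_{2R_{k+2}}$. Since $V_{M-k-1}(u;-K^2R_{k+1}^2)\le W$, we arrive at \eqref{eq.drop}.

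If this alternative occurred for every $k<M$, then $\gamma_0K^4\le S_0\le cK^3$. This is impossible for large $K_0$.

\textbf{Second alternative.} We may therefore fix $k<M$ with $|E_k|\ge\frac12|B_{R_{k+1}}|$. After replacing $(u,w)$ by $(1-u,-w)$ if necessary, we have $u(\cdot,-R_k^2)\ge\frac12$ on a set $E\subset E_k$ with $|E|\ge\frac12|E_k|$. Then
\[
u\ge\tfrac14\ \text{ on }E\times I_k,\qquad|E|\ge\alpha|B_{R_k}|\quad\text{with }\alpha=\tfrac14K^{-3n}.
\]
For large $K_0$ we have $K^2-1\ge c_1K\ln(2/\alpha)$. Lemma \ref{lem.expand} with $R=R_k$ then yields $u(\cdot,-R_k^2)\ge\alpha/c_1$ in $B_{R_k}$. By Lemma \ref{lem.persist}, $u\ge\alpha/c$ in $B_{R_k/2}\times[-R_k^2,0]_h$. This cylinder contains $Q_\rho$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.int}]
We may assume that $z_0=(0,0)$ and $\omega_0=1$. Then the oscillation of $e(x,\cdot)$ is at most $1$. Let $\rho^2$ be the smallest positive multiple of $h$ with $\rho^2\ge r^2$, so that $\rho^2\le r^2+h$. Put
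\[
K=\big\lfloor(\ln(R/\rho))^{\frac1{3n+5}}\big\rfloor .
\]
If $K$ is smaller than a given constant depending on $n$ and $\Lambda$, then \eqref{eq.int} holds with a large $c$. We may thus assume that $K$ is large.

Let $\Theta$ be as in Proposition \ref{prop.red}, and let $j=\lceil c_2K^{3n}\ln K\rceil$. Then
\[
j\ln\Theta\le cK^{3n+4}(\ln K)^2\le K^{3n+5}\le\ln(R/\rho),
\]
so that $\Theta^j\rho\le R$. Write $o_i=\osc_{Q_{\Theta^i\rho}}u$ for $0\le i\le j$, and suppose that $o_0>1/K$. Then $o_i>1/K$ for all $i$. For $1\le i\le j$, the pair
\[
\Big(u-\inf_{Q_{\Theta^i\rho}}u,\ w\Big)\Big/o_i
\]
satisfies the hypotheses of Proposition \ref{prop.red} in $Q_{\Theta^i\rho}$. Hence $o_{i-1}\le(1-K^{-3n}/c_2)\,o_i$, and
\[
o_0\le\big(1-K^{-3n}/c_2\big)^j\le1/K .
\]
This contradicts our assumption. Therefore $\osc_{Q_r}u\le o_0\le1/K$, which implies \eqref{eq.int}.
\end{proof}

\section{Estimates on the Lateral Boundary}\label{sec.lat}
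In this section and the next, we use the following observation. If $y=v+v_0$ with $0\ge v\in H^1(\Omega)$ and $v_0\in H^1_0(\Omega)$, then $y_+\in H^1_0(\Omega)$.

\begin{proof}[Proof of Theorem \ref{thm.lat}]
Let $J=(t-\tau,t]$ and $Z=Z_J$, and define $Z^g$ and $\bar g_J$ by \eqref{eq.Z} with $g$ in place of $u$. By \eqref{eq.modg} and \eqref{eq.data}, on $[t-\tau,t]_h$ we have $Z-Z^g\in H^1_0(\Omega)$ and $|Z^g|\le\omega_g(\sqrt\tau)$. For either choice of sign, the function
\[
y=\pm Z-\omega_g(\sqrt\tau)-\frac K\tau\Psi_\Omega
\]
thus satisfies $y_+\in H^1_0(\Omega)$ and $y(t-\tau)\le0$. Moreover, \eqref{eq.Zeq} gives $\partial_hy+b\cL y=b(\pm G-K/\tau)\le0$. By Lemma \ref{lem.comp},
\begin{equation}\label{eq.lat1}
|u(t)-\bar u_J|=|Z(t)|\le\omega_g(\sqrt\tau)+\frac K\tau\Psi_\Omega .
\end{equation}

On the other hand, $|\cL(\bar u_J-H_t)|\le K/\tau$ by Lemma \ref{lem.Z}. The function $\bar u_J-H_t$ has the same boundary values as $\bar g_J-g(\cdot,t)$, which is bounded by $\omega_g(\sqrt\tau)$. The elliptic maximum principle gives
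\begin{equation}\label{eq.lat2}
|\bar u_J-H_t|\le\omega_g(\sqrt\tau)+\frac K\tau\Psi_\Omega .
\end{equation}
Adding \eqref{eq.lat1} and \eqref{eq.lat2} proves \eqref{eq.lat}.
\end{proof}

\section{Estimates on the Initial Boundary}\label{sec.ini}
Let $p_s(x,x')$ be the heat kernel of $\cL$ on $\R^n$. It has integral one in $x'$. By Aronson's theorem \cite{Aro67},
\[
0\le p_s(x,x')\le cs^{-n/2}\exp\big(-|x-x'|^2/(cs)\big).
\]

\begin{proof}[Proof of Theorem \ref{thm.ini}]
Fix a grid time $t\in(0,T]$, and put $g_0=g(\cdot,0)$. Let $\phi\in H^1(\R^n)$ solve $\phi+t\cL\phi=g_0$. Then
\[
\phi(x)=\int_0^\infty\exp(-\lambda)\int_{\R^n}p_{\lambda t}(x,x')g_0(x')\,dx'\,d\lambda .
\]
By concavity, $\omega_g(|x-x'|)\le(1+|x-x'|/\sqrt t)\,\omega_g(\sqrt t)$. The Gaussian bound now gives
\[
\varepsilon:=\|\phi-g_0\|_{L^\infty(\R^n)}\le c\,\omega_g(\sqrt t),\qquad|\cL\phi|\le\varepsilon/t .
\]
For $\sigma\in[0,t]_h$, consider
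\[
y(\sigma)=\pm(u(\sigma)-\phi)-\varepsilon-\omega_g(\sqrt t)-\varepsilon\sigma/t .
\]
We have $y(0)\le0$ and $y(\sigma)_+\in H^1_0(\Omega)$ by \eqref{eq.modg} and \eqref{eq.data}. Since $0\le b\le1$,
\[
\partial_hy+b\cL y=\mp b\cL\phi-\varepsilon/t\le0 .
\]
Lemma \ref{lem.comp} yields $|u(t)-g_0|\le3\varepsilon+\omega_g(\sqrt t)$, which is \eqref{eq.ini}.
\end{proof}

\section{Existence of a continuous solution}\label{sec.ex}
Let $m=\sup|g|$. We extend $g$ to a continuous function with compact support in $\R^{n+1}$ and with the same supremum, and we choose a concave $\omega_g$ satisfying \eqref{eq.modg}. For $h=T/N$ with $N\in\mathbb N$, let $g_h$ be a mollification of $g$ at scale $h$. Then $g_h$ is Lipschitz, satisfies \eqref{eq.modg} and $|g_h|\le m$, and converges uniformly to $g$. We write $u_j$ and $w_j$ for the values of the unknowns at time $jh$.

We first describe the discrete laws. Put $u_0=g_h(\cdot,0)$. In both cases we will have $w_j=F_j(x,u_j)$, where $F_j$ is a Carath\'eodory function determined by the previous steps, and
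\begin{equation}\label{eq.step}
\big(F_j(x,\xi)-w_{j-1}(x)\big)\big(\xi-u_{j-1}(x)\big)\ge0\qquad\text{for all }\xi\in\R .
\end{equation}

In case (A), let $w_0(x)$ be the value at time $0$ of $\cF_x$ applied to the constant $u_0(x)$. Let $v_{x,\xi}$ be the piecewise affine function with values $u_0(x),\dots,u_{j-1}(x),\xi$ at the times $0,h,\dots,jh$, and constant afterwards. We set $F_j(x,\xi)=\cF_x[v_{x,\xi}](jh)$. Then \eqref{eq.step} follows from the first two requirements in (A).

In case (B), let $\varepsilon_h=h+\|g_h-g\|_\infty$ and $\chi(\xi)=\min\{1,\xi_+\}$. Define
\[
\chi^-_\rho(\xi)=\chi\Big(\frac{\xi-\rho_2}{\varepsilon_h}-1\Big),\qquad\chi^+_\rho(\xi)=\chi\Big(\frac{\xi-\rho_1}{\varepsilon_h}+2\Big),
\]
so that $\chi_\rho^-\le\chi_\rho^+$. We put $w_{\rho,0}=w^0_\rho$ and
\begin{equation}\label{eq.drelay}
w_{\rho,j}=\max\big\{\chi^-_\rho(u_j),\ \min\{\chi^+_\rho(u_j),w_{\rho,j-1}\}\big\},\qquad w_j=\int_Pw_{\rho,j}\,d\mu .
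\end{equation}
The inequalities $\chi^-_\rho(u_j)\le w_{\rho,j}\le\chi^+_\rho(u_j)$ hold for $j=0$ by the choice of $\varepsilon_h$, and for $j\ge1$ by construction. The function $F_j$ defined by \eqref{eq.drelay} is therefore nondecreasing in $\xi$ and equals $w_{j-1}$ at $\xi=u_{j-1}$. This gives \eqref{eq.step}.

\begin{lemma}\label{lem.solve}
In both cases there is a discrete solution in $\Omega\times[0,T]_h$ which satisfies $w_j=F_j(x,u_j)$, the conditions \eqref{eq.data} with $g_h$ in place of $g$, and the bounds $|u_j|\le m$ and $|w_j|\le L$.
\end{lemma}
\begin{proof}
Suppose that the solution has been constructed up to the index $j-1$. By \eqref{eq.step} and continuity, $F_j(x,u_{j-1})=w_{j-1}$. Let $\tilde F(x,\xi)=F_j(x,\max\{-m,\min\{\xi,m\}\})$. This function is bounded by $L$. It still satisfies \eqref{eq.step}, because $|u_{j-1}|\le m$. By the direct method, the functional
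\[
v\mapsto\int_\Omega\Big[\frac h2A\nabla v\cdot\nabla v+\frac12(v-u_{j-1})^2+\int_0^v\big(\tilde F(x,\xi)-w_{j-1}\big)\,d\xi\Big]dx
\]
has a minimizer $u_j$ in $g_h(\cdot,jh)+H^1_0(\Omega)$. This minimizer solves
\[
u_j-u_{j-1}+\tilde F(x,u_j)-w_{j-1}+h\cL u_j=0 .
\]
On $\{u_j>m\}$ we have $u_j>u_{j-1}$, and hence $\cL u_j<0$. Testing with $(u_j-m)_+$ shows that $u_j\le m$. In the same way $u_j\ge-m$. Thus $\tilde F(x,u_j)=F_j(x,u_j)$, and \eqref{eq.scheme} holds. Finally, $u_j$ is continuous because $\cL u_j$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exist}]
Let $\hat u_h$ be the piecewise affine interpolant in time of the functions $u_j$. Let $u_h$ and $w_h$ be the interpolants equal to $u_j$ and $w_j$ on $((j-1)h,jh]$. Condition \eqref{eq.K} holds with $K=2m+2L$.

\emph{Compactness.} By Theorems \ref{thm.int} and \ref{thm.ini}, every compact subset of $\Omega\times[0,T]$ admits a modulus $\omega$, independent of $h$, such that
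\[
|\hat u_h(z)-\hat u_h(z')|\le\omega(|z-z'|+h)
\]
on that set. By the Arzel\`a--Ascoli argument, a subsequence of $\hat u_h$ converges locally uniformly to a function $u\in C(\Omega\times[0,T])$. The same holds for $u_h$. Estimate \eqref{eq.int} passes to the limit and gives (2). Lemma \ref{lem.energy}, applied after a normalization of $u_h$, bounds $\partial_t\hat u_h$ and $\nabla u_h$ in $L^2_{\rm loc}(\Omega\times(0,T])$. This gives (1).

\emph{The law.} In case (A), we have $w_j(x)=\cF_x[\hat u_h(x,\cdot)](jh)$. For each $x$, the functions $\hat u_h(x,\cdot)$ converge uniformly to $u(x,\cdot)$. Hence $w_h\to w=\cF_x[u(x,\cdot)]$ and $w_0\to w^0$, pointwise and boundedly.

In case (B), let $w_{\rho,h}$ be the piecewise constant interpolant of $w_{\rho,j}$, equal to $w_\rho^0$ for $t\le0$. Along a further subsequence, it converges weakly$*$ in $L^\infty(dx\,dt\,d\mu)$ to some $w_\rho\in[0,1]$. Then $w_h$ converges weakly$*$ to $w=\int_Pw_\rho\,d\mu$.

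On a compact subset of $\{u>\rho_2\}$ we have $\chi^-_\rho(u_h)=1$ for small $h$, so that $w_{\rho,h}=1$. On a compact subset of $\{u>\rho_1\}$ we have $\chi^+_\rho(u_h)=1$ for small $h$, so that $w_{\rho,j}\ge w_{\rho,j-1}$ by \eqref{eq.drelay}. Both properties are preserved in the weak$*$ limit. This proves the first line of \eqref{eq.relay}, and the second line follows in the same way.

\emph{The equation.} Put $U_h(t)=h\sum_{i=1}^ju_i$ for $t\in((j-1)h,jh]$. Summing \eqref{eq.scheme} gives
\[
u_h+w_h+\cL U_h=u_0+w_0 .
\]
Both $U_h$ and $\cL U_h$ are uniformly bounded. By Caccioppoli's inequality, $U_h$ is bounded in $L^\infty(0,T;H^1_{\rm loc}(\Omega))$. Since $U_h\to U$ locally uniformly, we obtain \eqref{eq.weak} in the limit.

\emph{The boundary values.} Letting $h\to0$ in \eqref{eq.ini} proves (3) for $t_0=0$. Next, the $\cL$-harmonic extensions of $g_h(\cdot,t)$ converge uniformly, by the maximum principle. Their limit $H_t$ is the generalized solution of the Dirichlet problem with data $g(\cdot,t)$, and
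\[
|H_t-H_{t'}|\le\omega_g(|t-t'|^{1/2}).
\]
Estimate \eqref{eq.lat} passes to the limit for all $0<\tau\le t\le T$.

Let $x_0\in\partial\Omega$ be regular, and let $t_0>0$. Then $H_{t_0}(x)\to g(x_0,t_0)$ and $\Psi_\Omega(x)\to0$ as $x\to x_0$; see \cite{LSW63} and \cite[Section 8.10]{GT01}. Therefore
\[
\limsup_{(x,t)\to(x_0,t_0)}|u(x,t)-g(x_0,t_0)|\le2\omega_g(\sqrt\tau)\qquad\text{for every }\tau\in(0,t_0).
\]
Letting $\tau\to0$ completes the proof of (3).
\end{proof}

\end{document}
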